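\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\newcommand\cx{\preceq_{\mathrm{cx}}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title{An Elementary Proof of the Three Gaussians Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hua, Song and Tudose solved Talagrand's convexity problem by showing that a random vector dominated in convex order by a standard Gaussian vector is a sum of three standard Gaussian vectors. We give a short proof of their theorem using only calculus and weak convergence. A doubling argument replaces Caffarelli's contraction theorem and stochastic calculus, and Strassen's theorem is not needed.
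\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. The following question goes back to M.~Talagrand.

\begin{prob}[Convexity problem \cite{Tal95}]\label{T}
Is there an integer $q$, independent of $n$, such that the $q$-fold Minkowski sum of every closed set $A\subset\R^n$ with $\gamma_n(A)>\frac23$ contains a convex body of Gaussian measure at least $\frac12$?
\end{prob}

Song \cite{Son26} recast Problem \ref{T} as a question about sums of dependent Gaussian vectors. Hua, Song and Tudose \cite{HST26} then answered it positively by means of the theorem below. Here $X\cx G$ means that $\E[f(X)]\le\E[f(G)]$ for all convex $f\colon\R^n\to\R$.

\begin{thm}[Three Gaussians \cite{HST26}]\label{thm:main}
Let $G\sim\gamma_n$, and let $X$ be a random vector in $\R^n$ with $X\cx G$. Then there is a coupling of standard Gaussian vectors $G_1,G_2,G_3$ in $\R^n$ for which
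$$X=G_1+G_2+G_3.$$
\end{thm}

Problem \ref{T} follows by a separation argument of Talagrand \cite[Section 5]{HST26}, and sharper geometric consequences appear in \cite{Maz26,Erc26}. Together with van Handel's comparison theorem \cite{Van25,ST26}, Theorem \ref{thm:main} also shows that centered subgaussian vectors are sums of three Gaussian vectors, up to a universal factor. We do not repeat these deductions. Our purpose is to give an elementary proof of Theorem \ref{thm:main} itself.

The only earlier proof we know is that of \cite{HST26}, and it has two steps. First, $\gamma_n$ is written as a mixture of uniformly log-concave measures whose barycenters have the law of $X$. This uses Strassen's theorem \cite{Str65} and a coercivity estimate for the dual of an entropy problem. Second, each of these measures, once centered, is shown to be the law of a sum of two Gaussian vectors. This uses Caffarelli's contraction theorem \cite{Caf00} and a lemma of \cite{Son26} that rests on It\^o's formula. The second step can also be assembled from the martingale embedding of Eldan, Mikulincer and Zhai \cite[Lemma 13]{EMZ20} and an observation of Maurey \cite[Proposition 8]{EL14}. That route needs stochastic calculus and a covariance bound of Brascamp--Lieb type.

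We keep the division into two steps, and we keep the dual function of \cite{HST26}. In the first step, we observe that this function only has to be bounded below, which is immediate from the definition of convex order. Our main contribution is a new proof of the second step, by conditioning two independent copies of a vector on their sum. The same device supplies the one moment estimate we need, so we do not even use Pr\'ekopa's theorem. Beyond basic measure theory, the only results quoted are Prokhorov's theorem and L\'evy's continuity theorem.

Several of the devices are borrowed. Doubling is a classical way to prove that Gaussians are extremal in an inequality; see Lieb \cite{Lie90}, Geng and Nair \cite{GN14}, and, for log-concave functions, Nakamura and Tsuji \cite{NT24}. The Fourier distance in Section \ref{sec:two} comes from \cite{GTW95,GJT02}, and its behavior under sums is Lindeberg's replacement argument. Adding and subtracting a Gaussian vector of complementary covariance is Maurey's trick. We have not seen doubling used before to construct Gaussian decompositions.

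\subsection{Outline}
Section \ref{sec:basic} contains the doubling lemma and the moment estimate. In Section \ref{sec:three} we reduce Theorem \ref{thm:main} to Proposition \ref{prop:two}, the statement about two Gaussians, which is proved in Section \ref{sec:two}. The idea there is that a centered uniformly log-concave vector $W$ has the law of
$$\tfrac12W_1+\tfrac12W_2+\tfrac1{\sqrt2}W_3,$$
where each $W_j$ is centered and uniformly log-concave given the preceding ones. Split each $W_j$ into two roughly Gaussian summands and recombine these with the same coefficients. The squares of the coefficients add up to $1$ and their cubes to less than $\frac23$. So the resulting two summands of $W$ are closer to Gaussian by a factor $\frac23$, and we can iterate.

\subsection{Statement on A.I. use}
This note, including its proofs, was written by an A.I. system.

\section{Basic properties of Gaussian sums and log-concave measures}\label{sec:basic}

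\subsection{Notations}
The dimension $n$ is fixed throughout. As in \cite{HST26}, we call $X$ a \emph{sum of $q$ standard Gaussian vectors} if it has the law of $G_1+\dots+G_q$ for some coupling of vectors $G_j\sim\gamma_n$. On an enlarged probability space the equality can be made almost sure, by sampling $(G_1,\dots,G_q)$ conditionally on its sum being $X$.

Let $\cL$ be the set of probability measures of the form
$$\mu=e^{-U}\gamma_n,\qquad U\colon\R^n\to\R\ \text{ convex}.$$
These are the $1$-uniformly log-concave measures with positive density. Since $U$ lies above an affine function, $\mu$ has finite exponential moments. The class $\cL$ is closed under translations, because a translate of $\gamma_n$ has a log-affine density with respect to $\gamma_n$.

\subsection{Limits of sums}
We use the following variant of \cite[Lemma 2.1]{HST26}.

\begin{lem}\label{lem:closure}
Let $(Y_{1,k},\dots,Y_{q,k})_{k\ge1}$ be a sequence of $q$-tuples of random vectors. Suppose that, as $k\to\infty$, each $Y_{j,k}$ converges in law to $\gamma_n$ and $Y_{1,k}+\dots+Y_{q,k}$ converges in law to $X$. Then $X$ is a sum of $q$ standard Gaussian vectors.
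\end{lem}

\begin{proof}
The tuples are tight, so by Prokhorov's theorem a subsequence converges in law. The limit has marginals $\gamma_n$, and its sum has the law of $X$.
\end{proof}

\subsection{Doubling lemma}

\begin{lem}\label{lem:double}
Let $W_1,W_2$ be independent with law $\mu=e^{-U}\gamma_n\in\cL$, and put
$$S=\frac{W_1+W_2}{\sqrt2},\qquad D=\frac{W_1-W_2}{\sqrt2}.$$
Given $S=s$, the law $\mu_s$ of $D$ is symmetric and belongs to $\cL$.
\end{lem}

\begin{proof}
The map $(W_1,W_2)\mapsto(S,D)$ is orthogonal, so it preserves $\gamma_n\otimes\gamma_n$. Hence
\begin{equation}\label{eq:mus}
\mu_s(dy)\ \propto\ \exp\Big(-U\Big(\frac{s+y}{\sqrt2}\Big)-U\Big(\frac{s-y}{\sqrt2}\Big)\Big)\,\gamma_n(dy).
\end{equation}
For every $s$, the exponent is a concave and even function of $y$.
\end{proof}

As a first application we bound the Laplace transform.

\begin{lem}\label{lem:moment}
If $W$ is centered and has law in $\cL$, then $\E[e^{\langle\theta,W\rangle}]\le e^{2|\theta|^2}$ for all $\theta\in\R^n$. In particular, $\mathrm{Cov}(W)\le4I_n$.
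\end{lem}

\begin{proof}
Let $M(\theta)$ be the supremum of $\int e^{\langle\theta,y\rangle}d\mu(y)$ over all \emph{symmetric} $\mu=e^{-U}\gamma_n\in\cL$. For such a measure $U$ is even and convex, so $U(\sqrt2y)\ge U(y)$. Using $\langle\theta,y\rangle\le|\theta|^2+|y|^2/4$ and then rescaling $y$ by $\sqrt2$, we get
$$\int e^{\langle\theta,y\rangle}d\mu(y)\le\frac{e^{|\theta|^2}}{(2\pi)^{n/2}}\int e^{-U(y)-|y|^2/4}\,dy=2^{n/2}e^{|\theta|^2}\int e^{-U(\sqrt2y)}d\gamma_n(y)\le2^{n/2}e^{|\theta|^2}.$$
Thus $M(\theta)\le2^{n/2}e^{|\theta|^2}$. Doubling removes the factor $2^{n/2}$. For any $W$ with law in $\cL$, conditioning on $S$ in Lemma \ref{lem:double} gives
\begin{equation}\label{eq:laplace}
\E[e^{\langle\theta,W\rangle}]\;\E[e^{-\langle\theta,W\rangle}]=\E[e^{\langle\sqrt2\theta,D\rangle}]\le M(\sqrt2\theta).
\end{equation}
Taking $W$ symmetric yields $M(\theta)^2\le M(\sqrt2\theta)$. Therefore
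$$M(\theta)\le M(2^{k/2}\theta)^{2^{-k}}\le(2^{n/2})^{2^{-k}}e^{|\theta|^2}\qquad\text{for all }k\ge1,$$
and so $M(\theta)\le e^{|\theta|^2}$. If $W$ is centered, then $\E[e^{-\langle\theta,W\rangle}]\ge1$ by Jensen's inequality, and \eqref{eq:laplace} gives the first claim. The second follows by comparing the quadratic terms at $\theta=0$.
\end{proof}

\begin{rmk}
The bound is not new. Pr\'ekopa's theorem \cite{Pre73} gives it with the sharp exponent $|\theta|^2/2$, and a reader willing to quote that result may skip the proof above.
\end{rmk}

\section{Convex domination implies a sum of three Gaussians}\label{sec:three}

Here we prove Theorem \ref{thm:main}, leaving Proposition \ref{prop:two} for the next section. We begin with an approximate form of \cite[Proposition 3.3]{HST26}. Up to sign and normalization, the function $g$ below is the one in \cite[(4.1)]{HST26}; see \cite[Remark 3.4]{HST26} for related constructions in martingale transport. The penalization is the standard finite-dimensional form of Ekeland's variational principle.

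\begin{lem}\label{lem:mixture}
Suppose that $X\cx G$ takes the values $x_1,\dots,x_m$ with probabilities $p_1,\dots,p_m>0$. For every $\eps>0$ we can write $\gamma_n=\sum_{i=1}^mq_i\nu_i$, where $q_i>0$ and $\nu_i\in\cL$ has barycenter $b_i$, in such a way that
$$|q_i-p_i|\le2\sqrt{\eps\log m}\quad\text{and}\quad|q_ib_i-p_ix_i|\le2\sqrt{\eps\log m}\qquad\text{for all }i.$$
\end{lem}

\begin{proof}
For $z=(a_i,v_i)_{i\le m}\in(\R\times\R^n)^m$, define
$$\ell_i(y)=a_i+\langle v_i,y\rangle,\qquad\varphi=\log\sum_{i=1}^me^{\ell_i},\qquad g(z)=\E[\varphi(G)]-\sum_{i=1}^mp_i\ell_i(x_i).$$
The function $\varphi$ is convex by H\"older's inequality, and $\varphi\ge\ell_i$ for each $i$. Hence
$$g(z)\ge\E[\varphi(G)]-\E[\varphi(X)]\ge0.$$
The functions $f_i=e^{\ell_i-\varphi}$ are positive, log-concave, and add up to $1$. So with $q_i=\int f_i\,d\gamma_n$ and $\nu_i=q_i^{-1}f_i\gamma_n$, we have $\nu_i\in\cL$ and $\sum_iq_i\nu_i=\gamma_n$. The derivatives of $\varphi(y)$ in $a_i$ and $v_i$ are $f_i(y)$ and $yf_i(y)$. By dominated convergence $g$ is $C^1$, with
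$$\partial_{a_i}g=q_i-p_i,\qquad\nabla_{v_i}g=q_ib_i-p_ix_i.$$
Since $g\ge0$, the function $g(z)+\eps|z|^2$ has a minimizer $z$. At that point $\eps|z|^2\le g(0)=\log m$, and therefore $|\nabla g(z)|=2\eps|z|\le2\sqrt{\eps\log m}$.
\end{proof}

The other ingredient is essentially \cite[Corollary 2.5]{HST26}.

\begin{prop}\label{prop:two}
Every centered $\mu\in\cL$ is the law of a sum of two standard Gaussian vectors.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Testing with $f(x)=|x|$ shows that $X$ is integrable, so $X$ is an $L^1$ limit of its conditional expectations with respect to finite $\sigma$-algebras. By Jensen's inequality these are also dominated by $G$. In view of Lemma \ref{lem:closure}, we may thus assume that $X$ takes finitely many values.

Fix $\eps>0$ and take $q_i,\nu_i,b_i$ from Lemma \ref{lem:mixture}. Let $J$ be a random index equal to $i$ with probability $q_i$. Given $J=i$, let $(Y,Z)$ be a pair of standard Gaussian vectors with $b_i+Y+Z\sim\nu_i$, as provided by Proposition \ref{prop:two}. Then $Y$ and $Z$ are standard Gaussian unconditionally too, and $W=b_J+Y+Z$ has law $\sum_iq_i\nu_i=\gamma_n$. Hence
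$$b_J=W+(-Y)+(-Z)$$
is a sum of three standard Gaussian vectors. As $\eps\to0$ we have $q_i\to p_i>0$ and so $b_i\to x_i$. Thus $b_J$ converges in law to $X$, and Lemma \ref{lem:closure} finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:two}}\label{sec:two}

We measure how far a random vector $Y$, or its law, is from $\gamma_n$ by
$$d(Y)=\sup_{\xi\ne0}\frac{\big|\E[e^{i\langle\xi,Y\rangle}]-e^{-|\xi|^2/2}\big|}{|\xi|^3}.$$
Call a pair $(Y,Z)$ a \emph{$\delta$-splitting} of $\mu$ if
$$Y+Z\sim\mu,\qquad d(Y)\le\delta,\qquad d(Z)\le\delta.$$
By induction on $k\ge0$, we will construct a $\delta_k$-splitting of every centered $\mu\in\cL$, where $\delta_k=4e\,(2/3)^k$. This suffices. Indeed, by L\'evy's continuity theorem both members of the pair converge in law to $\gamma_n$ as $k\to\infty$, so Lemma \ref{lem:closure} applies.

\subsection{Matching two moments gives a first splitting.}
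Let $W\sim\mu$ have covariance $\Sigma$. By Lemma \ref{lem:moment} we have $\Sigma\le4I_n$, so we can take $N\sim\mathcal N(0,I_n-\Sigma/4)$ independent of $W$. Set
$$Y=\tfrac12W+N,\qquad Z=\tfrac12W-N.$$
Then $Y+Z=W$, and $Y,Z$ have the same law, with mean $0$ and covariance $I_n$. For a unit vector $u$, Lemma \ref{lem:moment} gives $\E[e^{\pm\langle u,Y\rangle}]\le e^{1/2}e^{1/2}=e$. Since $|t|^3/6\le e^t+e^{-t}$, Taylor's formula yields
$$\Big|\E[e^{i\langle\xi,Y\rangle}]-1+\tfrac12|\xi|^2\Big|\le\tfrac16\E\big[|\langle\xi,Y\rangle|^3\big]\le2e|\xi|^3.$$
The same estimate holds for a standard Gaussian vector in place of $Y$. Hence $d(Y)=d(Z)\le4e=\delta_0$.

\subsection{Doubling improves the splitting.}
Assume that $\delta_k$-splittings have been constructed for all centered measures in $\cL$, and fix one such measure $\mu$. Let $(Y_1,Z_1)$ and $(Y_2,Z_2)$ be independent copies of its $\delta_k$-splitting. Put $W_j=Y_j+Z_j$ for $j=1,2$, and define $S$ and $D$ as in Lemma \ref{lem:double}. By that lemma each $\mu_s$ is a centered measure in $\cL$. Conditionally on the first two pairs, let $(Y_3,Z_3)$ be the $\delta_k$-splitting of $\mu_S$; we check measurability at the end. With $c_1=c_2=\frac12$ and $c_3=\frac1{\sqrt2}$, set
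$$Y=c_1Y_1+c_2Y_2+c_3Y_3,\qquad Z=c_1Z_1+c_2Z_2+c_3Z_3.$$

Given $S$, the vector $W_3=Y_3+Z_3$ has law $\mu_S$. So $(S,W_3)$ has the same law as $(S,D)$, and
$$Y+Z=\frac{S+W_3}{\sqrt2}\quad\text{has the law of}\quad\frac{S+D}{\sqrt2}=W_1\sim\mu.$$

To bound $d(Y)$, fix $\xi$, and let $\psi_0=1$ and $\psi_j=\E[e^{i\langle\xi,c_1Y_1+\dots+c_jY_j\rangle}]$. Given the pairs preceding $(Y_j,Z_j)$, the law of $Y_j$ satisfies $d\le\delta_k$. Conditioning on these pairs therefore gives
$$\big|\psi_j-e^{-c_j^2|\xi|^2/2}\,\psi_{j-1}\big|\le\delta_k\,c_j^3\,|\xi|^3,\qquad j=1,2,3.$$
Multiply the $j$-th inequality by $\prod_{l>j}e^{-c_l^2|\xi|^2/2}\le1$ and add. The differences telescope, and since $c_1^2+c_2^2+c_3^2=1$ we obtain
$$\big|\psi_3-e^{-|\xi|^2/2}\big|\le\Big(\frac18+\frac18+\frac1{2\sqrt2}\Big)\delta_k|\xi|^3\le\frac23\,\delta_k|\xi|^3.$$
Thus $d(Y)\le\delta_{k+1}$, and in the same way $d(Z)\le\delta_{k+1}$. So $(Y,Z)$ is a $\delta_{k+1}$-splitting of $\mu$.

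It remains to justify the conditional sampling. The construction involves no choices, so it assigns to each $\mu$ a definite law $K_k(\mu)$ on $\R^n\times\R^n$. We include the following in the induction hypothesis: if $(\mu^t)$ is a family of centered measures in $\cL$ whose densities are jointly Borel in $(t,y)$, with $t$ a Euclidean parameter, then $t\mapsto K_k(\mu^t)$ is a Markov kernel. This holds for $k=0$ because the covariance of $\mu^t$ is Borel in $t$. By \eqref{eq:mus}, the measures $(\mu^t)_s$ form another such family, indexed by $(t,s)$. Hence the sampling of $(Y_3,Z_3)$ is well defined, and $t\mapsto K_{k+1}(\mu^t)$ is a composition of Markov kernels. This completes the induction and the proof. \qed

\end{document}
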